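\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,bm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\re}{\mathop{\rm Re}}

\begin{document}
\title{Glauber--Lachs formula for arbitrary source geometry: sharp bounds on multi-pion Bose--Einstein correlations, with an application to $pp$ collisions at 7 TeV}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Glauber--Lachs formula is usually applied to Bose--Einstein correlations with assumed exchange functions and without phases. We remove both assumptions. For any Gaussian pion field with a coherent part and a halo, observed in any momentum window, we determine the allowed region of the two- and three-pion cumulants. We then derive the sharp lower and upper bounds that these two numbers impose on every higher order. In particular, a closed formula with no free parameter gives the four-pion moment to within 2.5\%. We also bound the coherent fraction. Finally, we show that the two-component formula recently fitted to the LHCb data can come from such a field only if $R_2\ge\sqrt{2/3}\,R_1$, which the fitted radii do not satisfy.
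\end{abstract}

\section{Introduction}\label{sec1}

The LHCb Collaboration has measured two- and three-pion Bose--Einstein correlations (BEC) in $pp$ collisions at 7 TeV~\cite{LHCb2,LHCb3}. Two descriptions of these data are available, both built on the Glauber--Lachs (GL) superposition of a chaotic and a coherent field~\cite{GL,Biya}. Throughout, $C_n=N^{(n\pi)}/N^{\rm BG}$ is the correlation function after removal of the Coulomb factor and the long-range correlation (LRC). Its connected parts are $c_2=C_2-1$ and $c_3=C_3-1-\sum_{i<j}c_2(ij)$.

The first description is the core/halo model~\cite{Csorgo} used by LHCb. It has a core fraction $f_c$, of which a part $p_c$ is coherent. With $x=f_c(1-p_c)$ and $y=f_cp_c$, its intercepts are
\begin{gather}
c_2(0)=x^2+2xy,\qquad c_3(0)=2x^3+6x^2y,\label{ch23}\\
C_4(0)=1+6c_2(0)+4c_3(0)+9(x^4+4x^3y).\label{ch4}
\end{gather}

The second is the two-component GL formula of Mizoguchi, Matsumoto and Biyajima~\cite{MMB}, which gives smaller $\chi^2$ values. For triplets with $Q_{12}=Q_{23}=Q_{31}=Q$, where $Q_{ij}^2=-(k_i-k_j)^2$, it can be written as
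\begin{equation}
\begin{gathered}
c_2(Q)=X^2+2XY,\qquad c_3(Q)=2X^3+6X^2Y,\\
X=\frac{p}{1+R_1^2Q^2},\qquad Y=(1-p)\,\frac{1+R_1^2Q^2}{(1+R_2^2Q^2)^{3/2}}.
\end{gathered}
\label{two}
\end{equation}
The fitted parameters are listed in Table~\ref{tab1}. Reference~\cite{MMB} extends both descriptions to four pions and suggests that four-pion data could separate them.

\begin{table}[ht]
\centering
\caption{\label{tab1}Central values of the published parameters. The last three columns are the two-pion fits of Ref.~\cite{MMB}. Its three-pion fits with the same $p$ and $R_1$ give $R_2=0.32$, $0.25$ and $0.23$ fm.}
\begin{tabular}{c|cc|ccc}
\hline
activity & $f_c$~\cite{LHCb3} & $p_c$~\cite{LHCb3} & $p$ & $R_1$ (fm) & $R_2$ (fm)\\
\hline
low & 0.85 & 0.08 & 0.75 & 1.17 & 0.29\\
medium & 0.83 & 0.29 & 0.77 & 1.28 & 0.25\\
high & 0.81 & 0.35 & 0.78 & 1.55 & 0.24\\
\hline
\end{tabular}
\end{table}

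These predictions depend on the chosen exchange functions and on the neglect of phases. General expressions including phases are known~\cite{APW,HZ}, but they contain unknown functions. The most flexible method in use builds the four-pion correlation from measured lower orders~\cite{Gang,ALICE}. It still sets the phases to zero, takes the coherent fraction to be constant, and assumes a profile for the coherent source.

Some results without such assumptions exist. Pl\"umer, Razumov and Weiner~\cite{PRW} bounded $C_2$ for a Gaussian density matrix. In quantum optics, Heinzel and Sondenheimer~\cite{HS} related the mode-resolved second- and third-order correlations of Gaussian states, and Hotter et al.~\cite{Hotter} proved an inequality between these two orders for multimode fields. We know of no earlier determination of the range left to the fourth and higher orders once the second and third are given.

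Here we determine that range for correlations integrated over a momentum window. Section~\ref{sec2} presents the new formulas, Section~\ref{sec3} compares them with the two descriptions above, and Section~\ref{sec4} contains concluding remarks. The proofs are in Appendices~\ref{secA}--\ref{secD}.

\section{BEC formulas for an arbitrary GL source}\label{sec2}

By a \emph{GL source} we mean a source of like-sign pions with inclusive densities
\begin{equation}
N_n(\bm k_1,\dots,\bm k_n)=\Big\langle\prod_{i=1}^n\Big[\,|\zeta(\bm k_i)+\phi(\bm k_i)|^2+H(\bm k_i)\Big]\Big\rangle .
\label{def}
\end{equation}
Here $\zeta$ is the coherent amplitude, $\phi$ is a complex Gaussian field with $\langle\phi\rangle=\langle\phi\phi\rangle=0$, and $H\ge0$ is the spectrum of the non-interfering halo. The functions $\zeta$ and $H$ and the covariance $\langle\phi(\bm k)\phi^*(\bm k')\rangle$ are arbitrary. This allows any number of components, any shapes, flow, phases, and momentum-dependent fractions.

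A \emph{window} is a weight $w(\bm k)\ge0$ with $0<\int wN_1<\infty$, for example a cell in momentum space. Its normalized factorial moments are
\begin{equation}
F_n=\frac{\int N_n\prod_i w(\bm k_i)\,d^3k_i}{\left(\int N_1w\,d^3k\right)^n}.
\end{equation}
Thus $F_n$ is $N^{(n\pi)}/N^{\rm BG}$ with numerator and denominator both summed over the window. For a continuous source it tends to the intercept $C_n(0)$ as the window shrinks. The factorial cumulants $K_n$ are defined as usual:
\begin{equation}
F_2=1+K_2,\quad F_3=1+3K_2+K_3,\quad F_4=1+6K_2+3K_2^2+4K_3+K_4,\ \dots
\label{FK}
\end{equation}
We exclude the Poisson case $K_2=0$.

Two special sources turn out to be extremal. The first has one mode, with chaotic fraction $x$ and coherent fraction $y$, and a halo fraction $1-x-y$ (cf.\ Ref.~\cite{CK}). Its cumulants are
\begin{equation}
K_n^-=(n-1)!\,\big(x^n+nx^{n-1}y\big).
\label{minus}
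\end{equation}
The second has two orthogonal modes and no halo. One mode has chaotic fraction $\ell$ and coherent fraction $\gamma$. The other is purely chaotic, with fraction $\eta$. Its cumulants are
\begin{equation}
K_n^+=(n-1)!\,\big(\eta^n+\ell^n+n\ell^{n-1}\gamma\big),\qquad \eta+\ell+\gamma=1.
\label{plus}
\end{equation}

\begin{theorem}\label{th1}
A pair $(K_2,K_3)$ is produced by a GL source if and only if $0<K_2\le1$ and
\begin{equation}
2(1-g)^2(1+2g)\le K_3\le 2K_2^{3/2},\qquad g=\sqrt{1-K_2}.
\label{region}
\end{equation}
Every such pair is produced by a source of type \eqref{minus} and by a source of type \eqref{plus}. Every GL source with this pair satisfies
\begin{equation}
K_n^-\le K_n\le K_n^+,\qquad F_n^-\le F_n\le F_n^+\qquad\mbox{for all } n\ge4,
\label{main}
\end{equation}
where $F_n^\pm$ are the moments of those two sources.
\end{theorem}

Both ends of Eq.~\eqref{main} are attained, so the bounds cannot be improved. The parameters of the lower bound are explicit:
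\begin{equation}
x=2\sqrt{K_2}\,\sin\!\Big(\frac13\arcsin\frac{K_3}{2K_2^{3/2}}\Big),\qquad y=\frac{K_2-x^2}{2x}.
\label{x}
\end{equation}
Those of the upper bound follow from one equation for $\eta$, Eq.~\eqref{eta} below. For four pions the interval is always narrow.

\begin{theorem}\label{th2}
With $x$ from Eq.~\eqref{x},
\begin{equation}
F_4^-=1+6K_2+3K_2^2+4K_3+6x^2(2K_2-x^2),
\label{F4}
\end{equation}
and every GL source satisfies, in every window,
\begin{equation}
F_4^-\le F_4\le\frac{40}{39}\,F_4^- .
\label{narrow}
\end{equation}
The lower bound also holds when $F_2$, $F_3$ and $F_4$ are averaged over an ensemble of GL sources, provided that the averaged values obey $K_3\le2K_2^{3/2}$, so that $x$ is defined.
\end{theorem}

The last statement covers event-by-event fluctuations of size, shape and coherence at fixed mean multiplicity in the window. It also covers averages of $F_n$ over several windows.

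Next, let $G=\int w|\zeta|^2/\int wN_1$ be the coherent fraction in the window. It corresponds to $f_cp_c$ in the core/halo model and to $1-p$ in Eq.~\eqref{two}. Define
\begin{equation}
W=1-3K_2+K_3=F_3-6F_2+6 .
\end{equation}

\begin{theorem}\label{th3}
Every GL source satisfies $6K_2^2/K_3-3\le G\le1-x$, and the upper value is attained for every allowed $(K_2,K_3)$. If $K_2\ge1/2$, the least value of $G$ compatible with $(K_2,K_3)$ is zero for $W\ge0$. For $W<0$ it is the unique positive root of
\begin{equation}
G^2\Big(3\sqrt{2K_2-1+2G^2}-4G\Big)=-W .
\label{Gmin}
\end{equation}
\end{theorem}

Our last result concerns fixed momenta, so it applies directly to the equal-$Q$ triplets selected by LHCb.

\begin{theorem}\label{th4}
Suppose that the local coherent fraction $|\zeta|^2/N_1$ equals $G$ at three momenta, and let $c_2$ be the mean of the three pair correlations. Then
\begin{equation}
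\Delta\equiv1-3c_2+c_3+G^2(3c_2+3G^2-4G)\ge0 .
\label{Delta}
\end{equation}
Consequently, if a continuous GL source obeys Eq.~\eqref{two}, with $0<p<1$, for the pairs and equal-$Q$ triplets in an open set of momenta, then
\begin{equation}
R_2\ge\sqrt{2/3}\;R_1 .
\label{radii}
\end{equation}
\end{theorem}

\section{Comparison with two descriptions of the LHCb data}\label{sec3}

References~\cite{LHCb2,LHCb3} report correlations as functions of $Q$, not window moments. We therefore illustrate the bounds by using the fitted intercepts as $K_2$ and $K_3$. The results are given in Table~\ref{tab2}. They are direct evaluations of the formulas above, and no new fit is involved.

\begin{table}[ht]
\centering
\caption{\label{tab2}Sharp limits on $F_4$ and $G$ for the central values in Table~\ref{tab1}, without LRC factors. In the first three rows the upper limit on $F_4$ is attained at $(\eta,\ell)=(0.845,0.014)$, $(0.765,0.140)$ and $(0.718,0.143)$. Experimental errors are not included.}
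\begin{tabular}{cccccccc}
\hline
activity & $K_2$ & $K_3$ & $W$ & $F_4^-$ & $F_4^+$ & Eq.~\eqref{ch4} & $G$\\
\hline
\multicolumn{8}{l}{Intercepts of the core/halo fit}\\
low & 0.718 & 1.206 & $0.052$ & 14.70 & 14.73 & 14.67 & 0--0.22\\
medium & 0.631 & 0.911 & $0.018$ & 11.53 & 11.68 & 11.29 & 0--0.41\\
high & 0.576 & 0.763 & $0.036$ & 9.96 & 10.11 & 9.69 & 0--0.47\\
\hline
\multicolumn{8}{l}{Intercepts of the two-component fit}\\
low & 0.938 & 1.688 & $-0.125$ & 20.44 & 20.44 & & 0.25\\
medium & 0.947 & 1.731 & $-0.110$ & 20.93 & 20.93 & & 0.23\\
high & 0.952 & 1.752 & $-0.103$ & 21.16 & 21.16 & & 0.22\\
\hline
\end{tabular}
\end{table}

Equation~\eqref{ch4} equals $F_4^--12x^2y^2$. The absence of this term from the core/halo expression was noticed in Ref.~\cite{MMB}. Theorem~\ref{th2} shows that no choice of geometry can remove it. For $xy>0$, no GL source, and no ensemble of the kind considered there, gives Eqs.~\eqref{ch23} and \eqref{ch4} together.

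The two four-pion intercepts predicted in Table 9 of Ref.~\cite{MMB} differ by 25--32\%. By Eq.~\eqref{narrow}, geometry can change $F_4$ by at most a factor $40/39$ at fixed $K_2$ and $K_3$. That gap therefore comes from the different two- and three-pion intercepts, the different LRC factors and the missing term.

The core/halo intercepts have $W>0$, so these two numbers alone do not require coherence. For high activity, two purely chaotic modes with fractions $0.715$ and $0.255$ and a 3\% halo reproduce them. Coherence follows if one knows in addition that the core reduces to one mode at the extrapolated point, or that the halo is large enough. If $f_c$ is measured separately, the theorems apply to the core with $K_n$ replaced by $K_n/f_c^n$. The two-component intercepts have $W<0$ and do require coherence. Since both fits describe the same data, the sign of $W$ is at present set by the fitting functions.

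Finally, Table~\ref{tab1} has $R_2/R_1\le0.25$, whereas Eq.~\eqref{radii} requires at least $0.816$. The origin of the conflict is that $Y/(1-p)$, which acts as the exchange function of the coherent part, exceeds unity. For medium activity it is about 10 at $Q=1$ GeV. Theorem~\ref{th4} shows that neither phases nor a different assignment of the terms can repair this. With the fitted radii, Eq.~\eqref{two} is an empirical interpolation and not the correlation function of a GL source. This is a statement about the formula, and it does not imply that the data exclude GL sources.

\section{Concluding remarks}\label{sec4}

\noindent{\bf C1)} In any window, the two- and three-pion correlations confine all higher orders between Eqs.~\eqref{minus} and \eqref{plus}. A one-mode source with a halo and a two-mode source without one are the two extremes among all GL sources.

\medskip\noindent{\bf C2)} Equation~\eqref{F4} has the algebraic form that the zero-phase expressions of Refs.~\cite{MMB,Gang} take at equal $Q$. The new point is that, for window moments, it is a lower bound for every geometry and is never more than 2.5\% below the true value.

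\medskip\noindent{\bf C3)} The four-pion moment thus adds little information on geometry, but it is a strict test of the GL hypothesis. Such a test would also be useful for Pb--Pb collisions, where the coherent fraction extracted from four pions does not describe three pions well~\cite{ALICE}.

\medskip\noindent{\bf D1)} We have not refitted the data and claim no improvement in $\chi^2$. Theorems~\ref{th1}--\ref{th3} concern window moments, not single bins at $Q>0$. Measuring these moments would avoid the extrapolation of a fit to $Q=0$. The LRC, the Coulomb effect and the loss of close pairs would still have to be corrected.

\medskip\noindent{\bf D2)} Squeezing and constraints from charge conservation lie outside Eq.~\eqref{def}. For $K_2<1/2$ we do not claim that the lower bound on $G$ is sharp.

\appendix
\section{Cumulants as moments of a probability measure}\label{secA}

We start from the standard eigenmode expansion of photon-counting theory~\cite{JM}. Multiply $\zeta$ and $\phi$ by $(w/\int wN_1)^{1/2}$. Let $z$ be the rescaled coherent amplitude, so that $\|z\|^2=G$, and let $A$ be the rescaled covariance. It is a positive trace-class operator, with nonzero eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$. We put $\lambda_2=0$ if there is only one.

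Let $g_j$ be the squared modulus of the component of $z$ along the $j$th eigenfunction. Let $g_0$ be the squared norm of the part of $z$ in the kernel of $A$, and let $h$ be the halo fraction. Then
\[
\sum_{j\ge1}(\lambda_j+g_j)+g_0+h=1 .
\]
Conversely, any such list of non-negative numbers defines a GL source once orthonormal modes are chosen.

Equation~\eqref{def} gives $F_n=\langle I^n\rangle$, with $I=g_0+h+\sum_{j\ge1}|\sqrt{g_j}+\sqrt{\lambda_j}\,\xi_j|^2$ and independent standard complex Gaussian variables $\xi_j$. Hence
\[
\ln\langle e^{uI}\rangle=u(g_0+h)+\sum_{j\ge1}\Big[-\ln(1-u\lambda_j)+\frac{ug_j}{1-u\lambda_j}\Big],
\]
and
\begin{equation}
K_n=(n-1)!\sum_{j\ge1}\big(\lambda_j^n+ng_j\lambda_j^{n-1}\big),\qquad n\ge2 .
\label{modes}
\end{equation}

Let $L_a$ denote Lebesgue measure on $[0,a]$ and $\delta_a$ a unit mass at $a$. The key step is to rewrite Eq.~\eqref{modes} as
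\begin{equation}
K_n=n!\int s^{n-1}\,d\tau(s),\qquad
\tau=\sum_{j\ge1}\big(L_{\lambda_j}+g_j\delta_{\lambda_j}\big)+(g_0+h)\,\delta_0 .
\label{tau}
\end{equation}
The measure $\tau$ has total mass one. Fixing $K_2$ and $K_3$ therefore fixes the integral of every quadratic polynomial. The tail of $\tau$ is
\[
T(t)=\tau\big((t,\infty)\big)=\sum_{\lambda_j>t}(\lambda_j+g_j-t),\qquad t\ge0 .
\]
Three properties can be read off.
\begin{itemize}
\item[(P1)] $\tau-L_{\lambda_1}$ is a non-negative measure of mass $1-\lambda_1$ on $[0,\lambda_1]$.
\item[(P2)] $T(t)\le1-2t$ for $t<\lambda_2$.
\item[(P3)] On $[0,\lambda_1)$, $T(t)+t$ is non-increasing and at least $\lambda_1$. It is constant on $[\lambda_2,\lambda_1)$.
\end{itemize}
Below we combine these with the interpolation and sign-change arguments of the classical moment problem~\cite{KS}.

\section{Bounds at all orders: proof of Theorem~\ref{th1}}\label{secB}

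\paragraph{Necessity of Eq.~\eqref{region}.}
By (P1), $K_2\le\lambda_1^2+2\lambda_1(1-\lambda_1)=1-(1-\lambda_1)^2$. Thus $K_2\le1$, and $a\equiv1-g\le\lambda_1$. Using (P1) again,
\[
\frac{K_3}{6}-aK_2+a^2=\int(s-a)^2d\tau\ge\int_0^a(s-a)^2ds=\frac{a^3}{3}.
\]
Since $K_2=a(2-a)$, this gives $K_3\ge6a^2-4a^3$, which is the lower limit. Bernoulli's inequality gives $\lambda_j^3+3g_j\lambda_j^2\le(\lambda_j^2+2g_j\lambda_j)^{3/2}$. Summing over $j$ and using $\sum b_j^{3/2}\le(\sum b_j)^{3/2}$ for $b_j\ge0$ gives the upper limit.

\paragraph{Existence of the source \eqref{minus}.}
Eliminating $y$ from $K_2^-=K_2$ and $K_3^-=K_3$ gives
\begin{equation}
3K_2x-x^3=K_3 .
\label{cubic}
\end{equation}
The condition $y\ge0$ means $x\le\sqrt{K_2}$, and $x+y\le1$ means $x\ge1-g$. The left side of Eq.~\eqref{cubic} increases strictly on $[0,\sqrt{K_2}]$. At $x=1-g$ and $x=\sqrt{K_2}$ it equals the two limits in Eq.~\eqref{region}. There is thus exactly one admissible root, and the triple-angle formula gives Eq.~\eqref{x}. This also proves that Eq.~\eqref{region} is sufficient.

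\paragraph{Existence of the source \eqref{plus}.}
With $\ell=1-\eta-\gamma$, the conditions are
\begin{equation}
\gamma^2=\eta^2+(1-\eta)^2-K_2,\qquad
\frac{K_3}{2}=\eta^3+(1-\eta)^3-3\gamma^2(1-\eta)+2\gamma^3 .
\label{eta}
\end{equation}
A value $\eta\in[0,\sqrt{K_2}]$ is admissible whenever $\gamma^2\ge0$. The endpoints $\eta=0$ and $\eta=\sqrt{K_2}$ give the lower and upper limits in Eq.~\eqref{region}. For $K_2\le1/2$ the whole interval is admissible. For $K_2>1/2$ the open interval between $\eta_\pm=(1\pm\sqrt{2K_2-1})/2$ is excluded. However, $\gamma=0$ at both $\eta_\pm$, and $\eta_++\eta_-=1$, so these two points give the same $K_3$. In either case the intermediate value theorem provides a solution.

\paragraph{Lower bound.}
The source \eqref{minus} has $\tau_-=L_x+y\delta_x+(1-x-y)\delta_0$. We first show that
\begin{equation}
\lambda_1\ge x .
\label{lx}
\end{equation}
Suppose that $\lambda_1<x$, and put $f(s)=s(s-\lambda_1)$. On $(0,\lambda_1]$ we have $f\le0$ and $\tau-\tau_-\ge0$. On $(\lambda_1,x]$ we have $f>0$, while $\tau$ vanishes and $\tau_-$ has positive mass. Since $f(0)=0$, it follows that $\int f\,d(\tau-\tau_-)<0$. This is impossible because $f$ is quadratic.

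By (P1) and Eq.~\eqref{lx}, $\tau-\tau_-$ is non-negative away from the points $0$ and $x$. Let $\Phi(s)=s^{n-1}$ with $n\ge4$. Let $q$ be the quadratic that agrees with $\Phi$ at $0$, and in value and slope at $x$. For $s\ge0$ the interpolation remainder is
\[
\Phi(s)-q(s)=\tfrac16\Phi'''(\sigma)\,s(s-x)^2\ge0
\]
for some $\sigma\ge0$, and it vanishes at $0$ and $x$. Therefore
\[
K_n-K_n^-=n!\int(\Phi-q)\,d(\tau-\tau_-)\ge0 .
\]

\paragraph{Upper bound.}
Let $m=\min(\ell,\eta)$ and $M=\max(\ell,\eta)$. The tail $T_+$ of the source \eqref{plus} equals $1-2t$ on $[0,m)$ and vanishes for $t\ge M$. On $[m,M)$ it equals $\eta-t$ if $\eta>\ell$, and $1-\eta-t$ if $\ell>\eta$. Put $E=T_+-T$. Equality of $K_2$ and $K_3$ for the two sources means
\begin{equation}
\int_0^1E\,dt=\int_0^1tE\,dt=0 .
\label{orth}
\end{equation}

We claim that $E$ has the sign pattern $(+,-,+)$, where the signs are weak and some intervals may be empty. Divide $[0,1]$ at $\alpha=\min(\lambda_2,m)$ and $\beta=\min(\lambda_1,M)$.
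\begin{itemize}
\item On $[0,\alpha)$, $E\ge0$ by (P2).
\item On $[\alpha,\beta)$, apply (P3) to both sources. It shows that $E$ is non-increasing if $\lambda_2\le m$ and non-decreasing if $\lambda_2>m$.
\item On $[\beta,1]$, $E=T_+\ge0$ if $\lambda_1\le M$, and $E=-T\le0$ if $\lambda_1>M$.
\end{itemize}
This proves the claim except when $\lambda_2>m$ and $\lambda_1>M$. In that case it suffices to show that $E$ keeps one sign on $[\alpha,\beta)=[m,M)$. If $\eta>\ell$, then $E=\eta-(T+t)\le M-\lambda_1<0$ there, by (P3). If $\ell>\eta$, then $E(m)=1-2\eta-T(\eta)\ge0$ by (P2), and $E$ stays non-negative because it is non-decreasing. If $\ell=\eta$, the interval is empty. The claim follows.

Let $t_1\le t_2$ be the ends of the middle interval. If $t_1=t_2$, Eq.~\eqref{orth} gives $E=0$ almost everywhere, and $K_n=K_n^+$. Otherwise let $\Lambda$ be the linear function that agrees with the convex function $\Phi'$ at $t_1$ and $t_2$. Then $\Phi'-\Lambda$ has the same sign pattern as $E$. Integration by parts and Eq.~\eqref{orth} give
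\[
K_n^+-K_n=n!\int_0^1\Phi'E\,dt=n!\int_0^1(\Phi'-\Lambda)E\,dt\ge0 .
\]
Each $F_n$ is a polynomial in $K_2,\dots,K_n$ with positive coefficients, and all the $K_j$ are non-negative. The bounds on $F_n$ follow. \hfill$\square$

\section{Four-pion BEC: proof of Theorem~\ref{th2}}\label{secC}

Equation~\eqref{F4} follows from $K_4^-=6(x^4+4x^3y)=6x^2(2K_2-x^2)$. Define
\[
J(v)=24\int s(s-v)^2d\tau-2v^4=K_4-8vK_3+12v^2K_2-2v^4 .
\]
Since $J'(v)=8(3K_2v-v^3-K_3)$, the minimum of $J$ on $[0,\sqrt{K_2}]$ is at $v=x$. Its value is $J(x)=K_4-K_4^-=F_4-F_4^-\ge0$.

Write $\lambda=\lambda_1$ and take $v=3\lambda/4$. This lies in the interval because $K_2\ge\lambda^2$. On $[0,\lambda]$ we have $s(s-v)^2\le\lambda^3/16$, with equality at $s=\lambda/4$ and $s=\lambda$. Also $24\int_0^\lambda s(s-v)^2ds=3\lambda^4/4$. Hence (P1) gives
\[
F_4-F_4^-\le J(v)\le\frac34\lambda^4+\frac32\lambda^3(1-\lambda)-\frac{81}{128}\lambda^4
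=\frac32\lambda^3-\frac{177}{128}\lambda^4 .
\]
Equations~\eqref{FK} and \eqref{modes} give $F_4\ge1+6\lambda^2+8\lambda^3+9\lambda^4$. Therefore
\begin{align*}
F_4-40(F_4-F_4^-)&\ge1+6\lambda^2-52\lambda^3+\frac{1029}{16}\lambda^4\\
&=(1-4\lambda^2)^2+\lambda^2\Big(14-52\lambda+\frac{773}{16}\lambda^2\Big).
\end{align*}
The last quadratic has discriminant $-3/2$ and is positive. This proves Eq.~\eqref{narrow}.

For an ensemble, denote averages by a bar. By Eq.~\eqref{FK}, the second and third cumulants formed from $\overline{F_2}$ and $\overline{F_3}$ are $\overline{K_2}$ and $\overline{K_3}$. Let $v$ be the corresponding root \eqref{x}, so that $v^2\le\overline{K_2}$. Then
\[
\overline{F_4}-F_4^-\big(\overline{K_2},\overline{K_3}\big)=\overline{J(v)+3\big(K_2-\overline{K_2}\big)^2}.
\]
We show that each member of the ensemble contributes a non-negative amount. If its $K_2$ satisfies $v\le\sqrt{K_2}$, then $J(v)\ge0$. Otherwise its contribution is at least $J(v)+3(v^2-K_2)^2$. As a function of $v$, this is non-negative at $v=\sqrt{K_2}$. Its derivative is $4v^3+12K_2v-8K_3$, which is non-negative for $v\ge\sqrt{K_2}$ because $K_3\le2K_2^{3/2}$. \hfill$\square$

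\section{The coherent fraction: proofs of Theorems~\ref{th3} and \ref{th4}}\label{secD}

\paragraph{General limits.}
The Cauchy--Schwarz inequality applied to Eq.~\eqref{modes} gives
\[
K_2^2\le\sum_{j\ge1}(\lambda_j^3+3g_j\lambda_j^2)\,\sum_{j\ge1}\big(\lambda_j+\tfrac43g_j\big)\le\frac{K_3}{2}\Big(1+\frac G3\Big),
\]
which is the lower limit. Equation~\eqref{lx} gives $G\le1-\lambda_1\le1-x$. Equality is reached by moving the halo of the source \eqref{minus} into $g_0$, which leaves $\tau$ unchanged.

\paragraph{The least value for $K_2\ge1/2$.}
Let $d=\sqrt{2K_2-1+2G^2}$ and $\Psi(G)=G^2(3d-4G)$. We prove that $W\ge-\Psi(G)$. We may assume $h=0$. Indeed, replacing the halo by $N$ extra chaotic modes of fraction $h/N$ keeps $G$ fixed and raises $K_2$ and $K_3$ by amounts that vanish as $N\to\infty$.

The operator $\rho=A+zz^\dagger$ then has unit trace, and Eq.~\eqref{modes} becomes
\[
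K_2=\Tr\rho^2-G^2,\qquad K_3=2\Tr\rho^3-6G\,z^\dagger\rho z+4G^3 .
\]
Let $r$ be the largest eigenvalue of $\rho$, and let $e_3$ be the third elementary symmetric function of its eigenvalues. Newton's identity reads $6e_3=1-3\Tr\rho^2+2\Tr\rho^3$. Together with $z^\dagger\rho z\le Gr$, it gives
\begin{equation}
W\ge6e_3-G^2(6r-3-4G).
\label{e3}
\end{equation}

Put $r_0=(1+d)/2$, so that $\Tr\rho^2=r_0^2+(1-r_0)^2$. We also have $\Tr\rho^2=r^2+(1-r)^2-2e'$, where $e'\ge0$ is the sum of the pair products of the other eigenvalues. Hence
\[
e'=(r-r_0)(r+r_0-1).
\]
Since $r\ge\Tr\rho^2\ge1/2$, this implies $r\ge r_0$. Moreover $G\le d\le r_0$, because $K_2\ge1/2$ and $\Tr\rho^2\le1$. Thus
\[
e_3\ge re'\ge r_0d\,(r-r_0)\ge G^2(r-r_0).
\]
Inserting this into Eq.~\eqref{e3} gives $W\ge-G^2(6r_0-3-4G)=-\Psi(G)$.

At fixed $K_2$ we have $\Psi(0)=0$ and $\Psi'(G)=6G(d-G)^2/d>0$ for $G>0$. So for $W<0$, $G$ is at least the root of Eq.~\eqref{Gmin}. The lower limit in Eq.~\eqref{region} reads $-W\le\Psi(g)$, so this root is at most $g$ and has $d\le1$. It is attained by the source \eqref{plus} with $\gamma=G$, $\eta=1-r_0$ and $\ell=r_0-G$. For that source $e_3=0$, $r=r_0$ and $z^\dagger\rho z=Gr$.

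For $W\ge0$, take two purely chaotic modes with $\lambda_1^2+\lambda_2^2=K_2$ and put the remainder in the halo. As $\lambda_1$ runs from $(1+\sqrt{2K_2-1})/2$ to $\sqrt{K_2}$, $K_3$ varies continuously from $3K_2-1$ to $2K_2^{3/2}$. Hence $G=0$ is attained. This proves Theorem~\ref{th3}. \hfill$\square$

\paragraph{Fixed momenta.}
Divide the field at $\bm k_i$ by $\sqrt{N_1(\bm k_i)}$, and choose its phase so that the coherent amplitude is $\sqrt G$. Let $A_{ij}$ be the resulting $3\times3$ covariance. Wick's theorem gives
\begin{align*}
c_2(ij)&=|A_{ij}|^2+2G\re A_{ij},\\
c_3&=2\re\big[A_{12}A_{23}A_{31}+G(A_{12}A_{23}+A_{23}A_{31}+A_{31}A_{12})\big].
\end{align*}
Define $\rho_{ij}=A_{ij}+G$ for $i\ne j$, and $\rho_{ii}=1$. This matrix is positive semidefinite, since the halo only adds non-negative diagonal entries. In terms of it,
\[
c_2(ij)=|\rho_{ij}|^2-G^2,\qquad
c_3=2\re(\rho_{12}\rho_{23}\rho_{31})-2G^2\sum_{i<j}\re\rho_{ij}+4G^3 .
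\]
Since $\det\rho=1-\sum_{i<j}|\rho_{ij}|^2+2\re(\rho_{12}\rho_{23}\rho_{31})$, we obtain the identity
\[
\Delta=\det\rho+G^2\sum_{i<j}|1-\rho_{ij}|^2 ,
\]
which proves Eq.~\eqref{Delta}.

Now assume Eq.~\eqref{two}. At coinciding momenta, Eq.~\eqref{ch23} holds with $x$ and $y$ equal to the local chaotic and coherent fractions. The admissible root of Eq.~\eqref{cubic} is unique, so these fractions are $p$ and $G=1-p$ throughout the open set. Equation~\eqref{Delta} therefore applies to all its triplets, with $\Delta=0$ at $Q=0$.

Equal-$Q$ triplets exist for all small $Q$: take three momenta of equal size at $120^\circ$ in their common rest frame. To first order in $Q^2$,
\[
\delta c_2=2\,\delta X+2p\,\delta Y,\qquad
\delta c_3=6p(1+G)\,\delta X+6p^2\,\delta Y,\qquad
\delta Y=G\big(R_1^2-\tfrac32R_2^2\big)Q^2 .
\]
In $\delta\Delta=\delta c_3-3p(1+G)\,\delta c_2$ the term $\delta X$ cancels, leaving
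\[
\Delta=-6p^2(1-p)^2\big(R_1^2-\tfrac32R_2^2\big)Q^2+O(Q^4).
\]
Thus $\Delta\ge0$ requires Eq.~\eqref{radii}. This proves Theorem~\ref{th4}. \hfill$\square$

\end{document}
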